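\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\def\div{\mathop{\operatorname{div}}\nolimits}

\title{Endpoint Sobolev Regularity of the $p$-Parabolic Maximal Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>2$ and let $S^*f$ be the supremum in time of the solution to the $p$-parabolic equation with non-negative initial datum $f$. We prove that $\|\nabla S^*f\|_{L^1}\le C\|\nabla f\|_{L^1}$ in every dimension, that the corresponding bound holds for functions of bounded variation, and that $f\mapsto\nabla S^*f$ is continuous from $W^{1,1}(\rn)$ to $L^1(\rn)$. This answers the endpoint question of Haj{\l}asz and Onninen for a nonlinear degenerate diffusion. We also obtain $\dot W^{1,q}$ bounds for all $1<q\le\infty$.
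\end{abstract}
\maketitle

\section{Introduction}

\noindent For $p>2$, the gradient flow of the Sobolev $p$-energy is the degenerate parabolic equation
\begin{equation}\label{eq:pde}
\dot u-\Delta_pu:=\dot u-\div(|\nabla u|^{p-2}\nabla u)=0 .
\end{equation}
Let $S_tf$ be its solution at time $t$ with initial datum $f\ge0$ on $\rn$, and consider the vertical maximal function
\[ S^*f(x):=\sup_{t>0}S_tf(x). \]
Bortz, Egert and Saari \cite{BES} proved that $S^*$ does not increase the $p$-energy. They suggested that other parts of the regularity theory of the Hardy--Littlewood maximal operator $M$, including endpoint continuity, should have analogues for gradient flows. Much of that theory has grown around the question of Haj{\l}asz and Onninen \cite{HO} whether $\|\nabla Mf\|_{L^1}\le C\|\nabla f\|_{L^1}$, although $M$ is unbounded on $L^1$.

Our main result answers this question for $S^*$. The background on the flow is collected in Section~\ref{sec:flow}, and the proof occupies Sections~\ref{sec:flat}--\ref{sec:variation}.

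\begin{theorem}\label{thm:BV}
Let $p>2$, $n\ge1$ and let $f\in BV(\rn)$ be non-negative. Then $S^*f$ is locally integrable, its distributional gradient is a finite measure, and
\[ |DS^*f|(\rn)\le C\,|Df|(\rn), \]
where $C$ depends only on $n$ and $p$.
\end{theorem}

For Sobolev data the gradient has no singular part and depends continuously on the datum. This is proved in Section~\ref{sec:continuity}.

\begin{theorem}\label{thm:cont}
Let $p>2$, $n\ge1$ and let $f\in W^{1,1}(\rn)$ be non-negative. Then $S^*f$ is weakly differentiable and
\[ \int_{\rn}|\nabla S^*f|\,dx\le C\int_{\rn}|\nabla f|\,dx . \]
If $f_j\ge0$ and $f_j\to f$ in $W^{1,1}(\rn)$, then $\nabla S^*f_j\to\nabla S^*f$ in $L^1(\rn)$.
\end{theorem}

The remaining exponents are much easier. They are covered by a nonlinear version of Kinnunen's inequality \cite{Kin}, proved in Section~\ref{sec:pointwise}.

\begin{theorem}\label{thm:q}
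Let $p>2$, $1<q\le\infty$ and let $f\in L^1(\rn)\cap\dot W^{1,q}(\rn)$ be non-negative. Then $S^*f$ is weakly differentiable and $|\nabla S^*f|\le CM|\nabla f|$ almost everywhere. In particular, $\|\nabla S^*f\|_{L^q}\le C_q\|\nabla f\|_{L^q}$.
\end{theorem}

For $M$ itself, the endpoint inequality was proved on the line in \cite{Tan,AP,Kur}. Weigt established it in all dimensions for the dyadic operator and for uncentred cubes \cite{Wei1,Wei2}. The case of centred balls was settled recently, in the plane by OpenAI \cite{OAI} and in all dimensions by Long \cite{Long}, who also treats other convex bodies and proves endpoint continuity. The study of that continuity began in \cite{CMP}. Endpoint bounds for the heat and Poisson kernels appear in \cite{CS} on the line and in \cite{CGR} for radial data, and \cite{CW} considers general radial kernels. All these results concern suprema of linear averages. The operator $S^*$ has no kernel, is not sublinear and is not homogeneous. To our knowledge, no endpoint estimate was known for it in dimensions $n\ge2$.

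Here is an outline of the proof of Theorem~\ref{thm:BV}. We distribute the variation of $f$ over the dyadic scales in two ways. The first is the variation $\Delta_k$ that is lost when $f$ is mollified at scale $2^k$. The second is the part $\mu_k$ of $|\nabla f|$ that lies below the graph of $S^*f$, at horizontal distance about $2^k$ from it. Each point $x$ of the detachment set $\{S^*f>f\}$ comes with a maximizing time and an intrinsic radius. If $\Delta_k$ or $\mu_k$ is large at that radius, it controls $\nabla S^*f$ near $x$ through a Caccioppoli inequality. Otherwise the solution is close to a monotone solution in one space variable, and the Aronson--B\'enilan estimate shows that this profile has positive slope at $x$. An improvement of flatness carries the slope down to all smaller scales, so that $S^*f$ grows linearly in a cone with vertex $x$. The datum $f$ starts below $S^*f(x)$ and has to catch up inside this cone. At the scale $2^l$ where it does so, $\mu_l$ controls $|\nabla S^*f(x)|$.

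The main difficulty is that the solution is only bounded from above near the maximizing time. An arbitrarily steep front may arrive from below at that very moment. Our estimates up to that time are therefore one-sided, and maximality in time takes the place of the missing lower bound.

Several ideas come from earlier work. That a supremum of solutions is a subsolution is basic to \cite{CS,BES}. Charging the variation of a maximal function to the level sets of $f$ that it covers is Weigt's idea \cite{Wei1,Wei2}. Telescoping sums that control the scales at which $f$ is not monotone occur in \cite{OAI,Long} and in quantitative differentiation \cite{CKN}. The compactness scheme of Section~\ref{sec:flat} is modelled on \cite{Sav}, and Section~\ref{sec:continuity} follows Luiro \cite{Lui} in tracking maximizers.

Our constant comes from compactness and is not explicit. It exceeds $1$ when $n\ge2$, as one sees by applying the coarea formula and the isoperimetric inequality to $S^*f$ for the indicator function $f$ of a ball. We do not treat $p\le2$, nor the operators with measurable coefficients in \cite{BES}.

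\section{The $p$-parabolic flow}\label{sec:flow}

\noindent Throughout, $p>2$ and
\[ \gamma:=\frac p{p-2},\qquad \kappa:=n(p-2)+p . \]
Constants depend only on $n$ and $p$ unless indicated otherwise, and $B_R:=B(0,R)$. A \emph{solution} is a continuous weak solution to \eqref{eq:pde}. A solution in a closed cylinder is continuous there and solves the equation in the interior. If $u$ is a solution, then so are $-u$ and
\begin{equation}\label{eq:scaling}
(t,y)\mapsto\delta^{-1}\big(u(t_0+Tt,x+\rho y)-\lambda\big),\qquad\text{provided }\ \delta=\rho^\gamma T^{-1/(p-2)} .
\end{equation}

\subsection{Known results}
The Cauchy problem defines a semigroup $S_t$ on $L^1(\rn)$, see \cite{BC,DH}, which agrees with the one in \cite{BES} on the common domain. We extend it to $X:=L^1(\rn)+\re$ by $S_t(f+c):=S_tf+c$. For $f,g\in X$, the function $S_tf(x)$ is a solution for $t>0$, we have $S_tf-f\to0$ in $L^1$ as $t\to0$, and
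\begin{equation}\label{eq:contraction}
\|(S_tf-S_tg)_+\|_{L^1}\le\|(f-g)_+\|_{L^1}.
\end{equation}
Hence $S_t$ preserves order and contracts $L^1$ and $L^\infty$ distances. It respects the symmetries above. If $f\in C_c(\rn)$, the solution is continuous up to $t=0$.

\begin{proposition}\label{prop:local}
\begin{enumerate}
\item[(i)] Let $u$ be a solution in $(-1,0]\times B_1$ with $|u|\le\Lambda$. On compact subsets, $u$ and $\nabla u$ are bounded and H\"older continuous, with bounds depending only on $n$, $p$, $\Lambda$ and the subset.
\item[(ii)] The same holds if instead $u\ge0$ and $\sup_t\int_{B_1}u(t,x)\,dx\le\Lambda$.
\item[(iii)] Continuous sub- and supersolutions obey the comparison principle in bounded cylinders. A maximum of finitely many solutions is a subsolution.
\end{enumerate}
\end{proposition}

For (i) see \cite{DF} and Chapters III, VIII and IX of \cite{DiB}. Part (ii) follows from Theorem~V.4.2 of \cite{DiB}, and (iii) is in Section~3 of \cite{KKP}. To measure the growth of the data we put
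\[ [f]_{x,r}:=\sup_{R\ge r}R^{-\gamma}\fint_{B(x,R)}|f|\,dy,\qquad[f]_r:=[f]_{0,r}. \]

\begin{proposition}[Theorem 1 in \cite{DH}]\label{prop:DH}
There are $c_0>0$ and $C_0\ge1$ such that if $f\in X$, $[f]_{x,r}\le a$ and $0<t\le c_0a^{2-p}$, then
\[ [S_tf]_{x,r}\le C_0a,\qquad\sup_{B(x,R)}|S_tf|\le C_0a^{p/\kappa}t^{-n/\kappa}R^\gamma\quad(R\ge r). \]
\end{proposition}

Since $|S_tf|\le S_t|f|$, only the case $f\ge0$ of the cited theorem is needed. Let $0\le f\in L^1$. Take $a=r^{-\gamma}Mf(x)$ or $a=Cr^{-n-\gamma}\|f\|_{L^1}$, and choose $r$ with $t=c_0a^{2-p}$. This gives
\begin{equation}\label{eq:decay}
S^*f\le CMf,\qquad\|S_tf\|_{L^\infty}\le Ct^{-n/\kappa}\|f\|_{L^1}^{p/\kappa}.
\end{equation}

The derivative of a monotone solution in one space variable solves the porous medium equation. We shall use the following property of that equation.

\begin{proposition}[Aronson--B\'enilan]\label{prop:AB}
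Let $h\ge0$ be a continuous distributional solution to $\dot h=(h^{p-1})_{ss}$ in $(0,1)\times\re$. Then $(h^{p-2})_{ss}\ge-C/t$, and $t^{1/p}h(t,s)$ is non-decreasing in $t$.
\end{proposition}

This is proved in \cite{AB} for integrable data. It extends to all non-negative solutions by monotone approximation and the existence and uniqueness theory of \cite{AC,BCP,DK}. See also Chapters 9, 12 and 13 of \cite{Vaz}.

\subsection{Propagation}
The first lemma is a stable form of finite speed of propagation.

\begin{lemma}\label{lem:loc}
There is $c_1>0$ such that if $f\in X$, $k\in\re$ and $[(f-k)_+]_{x,r}\le a$, then
\[ \int_{B(x,r/2)}(S_tf-k)_+\,dy\le\int_{B(x,r)}(f-k)_+\,dy\qquad(0<t\le c_1a^{2-p}). \]
\end{lemma}

\begin{proof}
Let $F:=(f-k)_+1_{\rn\setminus B(x,r)}$. For $y\in B(x,r/2)$ we have $[F]_{y,r'}\le2^{n+\gamma}a$ for every $r'>0$. Letting $r'\to0$ in Proposition~\ref{prop:DH} gives $S_tF(y)=0$ for $t\le c_1a^{2-p}$. Now use $(S_tf-k)_+\le S_t((f-k)_+)$ and \eqref{eq:contraction}.
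\end{proof}

\begin{lemma}\label{lem:spread}
There are $M_0,c_2>0$ and $K\ge2$ with the following property. If $\varphi\ge0$ vanishes outside $B_1$ and has integral $M_0$, then $S_t\varphi$ vanishes outside $B_K$ for $t\le1$, and $S_1\varphi\ge c_2$ on $B_1$.
\end{lemma}

\begin{proof}
Suppose first that $\int\varphi=1$. For $|x|\ge2$, Lemma~\ref{lem:loc} with $k=0$ and $r=|x|/2$ shows that $S_t\varphi(x)=0$ if $t\le c|x|^\kappa$. In particular, mass is conserved. By \eqref{eq:decay} and Proposition~\ref{prop:local}, $S_1\varphi$ is uniformly Lipschitz. Hence $S_1\varphi\ge c$ on a ball of radius $c$ with centre in $B_C$. A Barenblatt solution of small fixed mass lies below $S_1\varphi$ at time $1$, and its positivity set exhausts $\rn$. So there is $t_1=t_1(n,p)$ with $S_{t_1}\varphi\ge c'$ on $B_1$. The claim follows from $S_t(M_0\varphi)=M_0S_{t_1t}\varphi$, where $M_0^{p-2}=t_1$.
\end{proof}

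The next lemma turns upper bounds into lower bounds at earlier times. It is a variant of the Harnack inequalities in \cite{AC,DH}.

\begin{lemma}\label{lem:back}
Let $\theta>0$.
\begin{enumerate}
\item[(i)] If $w\ge0$ is a solution in $[t_0,t_0+\theta]\times\overline{B_{KR}}$ and $w(t_0+\theta,0)<c_2R^\gamma\theta^{-1/(p-2)}$, then
$\int_{B_R}w(t_0,y)\,dy\le M_0R^{n+\gamma}\theta^{-1/(p-2)}$.
\item[(ii)] There is $a_1=a_1(n,p)>0$ such that if $f\in X$, $[f_+]_r\le a_1\theta^{-1/(p-2)}$ and $S_\theta f(0)\ge0$, then $[f]_r\le C\theta^{-1/(p-2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we rescale to $R=\theta=1$ and $t_0=0$. If the conclusion fails, there is $\varphi\in C_c(B_1)$ with $0\le\varphi\le w(0,\cdot)$ and integral $M_0$. Lemma~\ref{lem:spread} and comparison give $w(1,0)\ge c_2$, a contradiction.

In (ii) we fix $R\ge r$ and rescale to $R=\theta=1$. Then $[f_+]_1\le a_1$, and it suffices to show $\int_{B_1}f_-\le M_0$. If this fails, choose $0\le\varphi\le f_-1_{B_1}$ with integral $M_0$ and put
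\[ F:=f_+-\varphi\ge f,\qquad F':=f_+1_{\rn\setminus B_{4K}}-\varphi . \]
If $a_1$ is small, Lemma~\ref{lem:loc} gives $-S_t\varphi\le S_tF'\le0$ in $B_{2K}$ for $t\le1$. Thus $S_tF'$ vanishes in $B_{2K}\setminus B_K$, and its integral over $B_{2K}$ remains equal to $-M_0$. Therefore $S_tF'=-S_t\varphi$ in $B_{2K}$, and $S_1F'\le-c_2$ in $B_1$. Moreover, $\|S_1F-S_1F'\|_{L^1}\le Ca_1$. Since $-S_t\varphi\le S_tF\le S_t(f_+)$, Propositions~\ref{prop:DH} and~\ref{prop:local} show that $S_1F$ is uniformly Lipschitz in $B_1$. For small $a_1$ we conclude that $S_1f(0)\le S_1F(0)<0$, a contradiction.
\end{proof}

\subsection{Limits with one-dimensional data}

\begin{lemma}\label{lem:limit}
Let $e$ be a unit vector and let $U_0:\re\to\re$ be non-decreasing. Suppose that $f_j\in X$ converge in $L^1_{loc}$ to $g(y):=U_0(y\cdot e)$, and that $u_j(t):=S_tf_j$ satisfy
\[ \sup_j\sup_{0\le t\le\theta}[u_j(t)]_1<\infty\qquad\text{for all }\theta<T, \]
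where $T<\infty$. Then a subsequence of $u_j$ converges, together with its gradients, locally uniformly in $(0,T)\times\rn$ to a solution $U(t,y\cdot e)$. The function $U$ is non-decreasing in the second variable and $U\le\sup U_0$. As $t\to0$, it stays locally bounded and converges to $U_0$ at the points of continuity of $U_0$. If $U_0$ is affine, then $U(t,\cdot)=U_0$.
\end{lemma}

\begin{proof}
Constants may depend on $T$, $\theta$ and the assumed bounds. Proposition~\ref{prop:DH}, started at slightly earlier times, bounds $|u_j|$ by a multiple of $(1+|y|)^\gamma$ on compact subintervals of $(0,T)$. By Proposition~\ref{prop:local}, a subsequence converges in the stated sense to a solution $u$.

As $g$ is monotone and $[g]_1<\infty$, we have $|g|\le C(1+|y|)^\gamma$. Apply Lemma~\ref{lem:loc} to $\pm f_j$ with $x=0$, $r=2R\ge2$ and $k=\sup_{B_{2R}}|g|$, and let $j\to\infty$. We find $|u|\le k$ in $(0,c]\times B_R$, with $c$ independent of $R$. The same argument with small $r$ and $k$ slightly larger than $\pm g(x)$ shows that $u(t,x)\to g(x)$ as $t\to0$, whenever $g$ is continuous at $x$. Hence for $0<t\le\theta$,
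\begin{equation}\label{eq:class}
|u(t,y)|\le C(1+|y|)^\gamma,\qquad|\nabla u(t,y)|^{p-2}\le Ct^{-1+2/p}(1+|y|)^2 .
\end{equation}
The second bound follows from the first by Proposition~\ref{prop:local}, rescaled to the time length $t$ and the radius $t^{1/p}(1+|y|)$.

Let $\tilde u$ be another solution satisfying \eqref{eq:class}, whose initial values, taken almost everywhere, are at least $g$. Then $z:=u-\tilde u$ solves $\dot z=\div(b\nabla z)$ with a symmetric matrix $0\le b\le Ct^{-1+2/p}(1+|y|)^2$. Let $\omega:=(1+|y|^2)^{-N}$ with $N$ large. Testing with $z_+\omega^2$ yields
\[ \frac{d}{dt}\int z_+^2\omega^2\,dy\le2\int z_+^2\,b\nabla\omega\cdot\nabla\omega\,dy\le Ct^{-1+2/p}\int z_+^2\omega^2\,dy . \]
By dominated convergence and Gronwall's lemma, $u\le\tilde u$. The remaining claims follow by taking for $\tilde u$ the translates $u(t,y+y')$ with $y'\cdot e\ge0$, constants and affine functions. In the affine case we also exchange the roles of $u$ and $\tilde u$.
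\end{proof}

\section{Sobolev bounds above the endpoint}\label{sec:pointwise}

\noindent We recall a consequence of Poincar\'e's inequality. If $f\in W^{1,1}_{loc}$ and $x$ is a Lebesgue point of $f$, then
\begin{equation}\label{eq:poincare}
\fint_{B(x,R)}|f-f(x)|\,dy\le CR\sup_{r\le R}\fint_{B(x,r)}|\nabla f|\,dy .
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $f\in L^1\cap W^{1,1}_{loc}$, let $x$ be a Lebesgue point of $f$, and suppose $M|\nabla f|(x)\le\beta$ with $0<\beta<\infty$. Let $t>0$ and $r:=(t\beta^{p-2})^{1/2}$. Then $|S_tf-f(x)|\le C\beta r$ and $|\nabla S_tf|\le C\beta$ in $B(x,r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poincare}, $[f-f(x)]_{x,Nr}\le a:=C\beta(Nr)^{1-\gamma}$, and $a^{2-p}=cN^2t$. Fix $N\ge2$ with $c_0a^{2-p}\ge t$. Proposition~\ref{prop:DH} gives $|S_{t'}f-f(x)|\le C\beta r$ in $B(x,2r)$ for $t/2\le t'\le t$. The gradient bound follows from Proposition~\ref{prop:local} and \eqref{eq:scaling}.
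\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
We may assume $f\ne0$. Let $x,y$ be Lebesgue points of $f$ for which $\beta:=M|\nabla f|(x)+M|\nabla f|(y)$ is finite. We claim that $|S_tf(x)-S_tf(y)|\le C\beta|x-y|$ for all $t>0$. If $|x-y|<r$, this follows from the gradient bound in Lemma~\ref{lem:pointwise}. Otherwise it follows from the first bound there and $|f(x)-f(y)|\le C\beta|x-y|$. Since $S^*f$ is finite almost everywhere by \eqref{eq:decay}, we obtain
\[ |S^*f(x)-S^*f(y)|\le C|x-y|\big(M|\nabla f|(x)+M|\nabla f|(y)\big) \]
for almost all $x,y$. As $M|\nabla f|\in L^q$, the pointwise characterization of Sobolev functions \cite{Haj} completes the proof.
\end{proof}

\section{Solutions at a maximum in time}\label{sec:flat}

\noindent Let $Q_R:=[-R^2,0]\times\overline{B_R}$. In this section we consider solutions with
\begin{equation}\label{eq:max}
u(t,0)\le u(0,0)=0\qquad\text{for all }t\le0\text{ in the domain}.
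\end{equation}
We show that if such a solution lies almost below a non-degenerate linear function, then this property improves at smaller scales. No lower bound is assumed.

\begin{lemma}\label{lem:flat}
There are $\eps_0\in(0,\frac1{30})$ and $L\ge16$ with the following property. Let $u$ be a solution in $Q_L$ satisfying \eqref{eq:max}, let $\frac12\le|\xi|\le2$ and $0<\eps\le\eps_0$, and suppose that
\[ u\le\xi\cdot y+\eps R^{3/2}\quad\text{in }Q_R\qquad(1\le R\le L). \]
Then there is $\xi'$ with $|\xi'-\xi|\le\eps$ such that
\[ u\le\xi'\cdot y+\frac{\eps}{32}\quad\text{in }Q_1,\qquad u(-1,y)\ge\xi'\cdot y-\frac\eps{32}\quad\text{in }\overline{B_1}. \]
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples $u_j$ with $\eps_j\to0$, $L_j\to\infty$ and $\xi_j\to\xi$. Put $v_j:=(u_j-\xi_j\cdot y)/\eps_j$. Then $v_j(t,0)\le v_j(0,0)=0$ and $v_j\le R^{3/2}$ in $Q_R$ for $1\le R\le L_j$. Let $\mathcal A(\zeta):=|\zeta|^{p-2}\zeta$. The matrix $A:=D\mathcal A(\xi)$ is symmetric and positive definite.

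\medskip\noindent\emph{Step 1: Barriers.} For $t_0<0$ put
\[ q(t,y):=|y|^2+N(t-t_0),\qquad N:=2\tr A+1 . \]
Let $\psi=\ell(y)+\nu q$, where $\ell$ is affine and $\nu>0$. Then $\dot\psi-A:D^2\psi=\nu$. Consequently, on any fixed cylinder $[t_0,0]\times\overline{B_R}$, the function $\xi_j\cdot y+\eps_j\psi$ is a supersolution to \eqref{eq:pde} for large $j$. For such $j$, if $v_j\le\psi$ on the parabolic boundary, then $v_j\le\psi$ in the whole cylinder, including at $t=0$.

\medskip\noindent\emph{Step 2: Compactness for negative times.} Fix $S>1$. Since $\gamma>1$, all large $R$ satisfy $(KR)^2>S$ and $3KR<c_2R^\gamma S^{-1/(p-2)}$. For large $j$, the solution $w:=3KR-u_j$ is non-negative in $Q_{KR}$ and $w(0,0)=3KR$. Lemma~\ref{lem:back}(i) gives $\int_{B_R}w(t,y)\,dy\le C_R|t|^{-1/(p-2)}$ for $-S\le t<0$. By Proposition~\ref{prop:local}, the gradients $\nabla u_j$ are therefore bounded and equicontinuous on compact subsets of $\{t<0\}$. On these sets
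\[ \dot v_j=\div(A_j\nabla v_j),\qquad A_j:=\int_0^1D\mathcal A\big(\xi_j+s(\nabla u_j-\xi_j)\big)\,ds, \]
is uniformly parabolic, because $|\xi_j|\ge\frac12$.

The $v_j$ are also locally bounded from below in $\{t<0\}$. Otherwise, Moser's Harnack inequality \cite{Mos} for $R^{3/2}-v_j$ gives a subsequence with $v_j(t_0,\cdot)\to-\infty$ uniformly in $\overline{B_1}$, for every $t_0<0$ close to $0$. Step~1 with $\psi=-1+2q$ and $R=1$ then yields $0=v_j(0,0)\le-1+2N|t_0|$, which fails for small $|t_0|$.

By the H\"older estimate for uniformly parabolic equations, a subsequence of $v_j$ converges locally uniformly in $\{t<0\}$ to a function $v$. In particular $u_j\to\xi\cdot y$, and equicontinuity gives $\nabla u_j\to\xi$ and $A_j\to A$. Thus
\[ \dot v=A:D^2v,\qquad v(t,0)\le0,\qquad v\le\max(1,|y|^2,|t|)^{3/4}\qquad(t<0). \]

\medskip\noindent\emph{Step 3: The limit is concave in $y$.} For $S>1$, the function
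\[ w_S:=S^{-1/4}\big(|y|^2+2(t+S)\tr A+S\big)-v \]
is a non-negative solution to the same linear equation in $(-S,0)\times\rn$. By Widder's theorem \cite{Aro}, it is the convolution of the Gaussian kernel for $A$ at time $t+S$ with a non-negative measure. Differentiating the kernel twice gives
\[ D^2w_S\ge-\frac{w_S}{2(t+S)}A^{-1}, \]
which is the Euclidean case of Hamilton's inequality \cite{Ham}. At a fixed point $w_S=O(S^{3/4})$. Letting $S\to\infty$, we obtain $D^2v\le0$ and hence $\dot v\le0$.

\medskip\noindent\emph{Step 4: The limit is linear.} Fix $t_0<0$ and $\nu>0$, and put $b:=\nabla v(t_0,0)$. By concavity, $v(t_0,y)\le v(t_0,0)+b\cdot y$. We apply Step~1 with $R$ so large that $R^2\ge|t_0|$ and $v(t_0,0)-|b|R+\nu R^2\ge R^{3/2}$. For large $j$ this gives
\begin{equation}\label{eq:top}
v_j\le v(t_0,0)+b\cdot y+\nu+\nu q\qquad\text{in }[t_0,0]\times\overline{B_R}.
\end{equation}
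Evaluating at $(0,0)$ and letting $\nu\to0$, we find $v(t_0,0)\ge0$. Hence $v(t,0)=0$ for all $t<0$. The non-positive solution $\dot v$ thus vanishes on the time axis, and it vanishes identically by the strong maximum principle. Now $A:D^2v=0$ and $D^2v\le0$ force $v=b\cdot y$. Since $v\le1$ in $Q_1\cap\{t<0\}$, we have $|b|\le1$.

By \eqref{eq:top} with $t_0=-1$ and small $\nu$, and by the uniform convergence at time $-1$, the vector $\xi':=\xi_j+\eps_jb$ satisfies the conclusion for large $j$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:cone}
There is $\eta>0$ with the following property. Let $e$ be a unit vector and let $u$ be a solution in $Q_1$ satisfying \eqref{eq:max} and $u\le y\cdot e+\eta$. Then for $0<|y|\le1/L$,
\[ u(0,y)\le y\cdot e+\frac{|y|}{10},\qquad u(t_y,y)\ge y\cdot e-\frac{|y|}{10}, \]
where $t_y\in(-1,0)$ does not depend on $u$.
\end{proposition}

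\begin{proof}
Put $\eta:=\eps_0/L$, $r_k:=16^{-k}/L$ and $\eps_k:=2^{-k}\eps_0$. We construct $\xi_k$ with $\xi_0=e$ and $|\xi_{k+1}-\xi_k|\le\eps_k$ such that
\begin{equation}\label{eq:Hk}
u\le\xi_k\cdot y+\eps_kr_k(R/r_k)^{3/2}\quad\text{in }Q_R\qquad(r_k\le R\le Lr_k).
\end{equation}
For $k=0$ this follows from the assumption. Given $\xi_k$, we apply Lemma~\ref{lem:flat} to $r_k^{-1}u(r_k^2t,r_ky)$ and obtain $\xi_{k+1}$ with
\begin{equation}\label{eq:Hk2}
u\le\xi_{k+1}\cdot y+\eps_{k+1}r_{k+1}\ \text{ in }Q_{r_k},\qquad u(-r_k^2,y)\ge\xi_{k+1}\cdot y-\eps_{k+1}r_{k+1}\ \text{ in }\overline{B_{r_k}}.
\end{equation}
This gives \eqref{eq:Hk} at stage $k+1$ for $R\le r_k$. For $R\ge r_k$ we use stage $k$ and
\[ \eps_kR+\eps_kr_k(R/r_k)^{3/2}\le2\eps_kr_k(R/r_k)^{3/2}=\eps_{k+1}r_{k+1}(R/r_{k+1})^{3/2}. \]
Since $|\xi_k-e|\le2\eps_0$, the claim follows from \eqref{eq:Hk2} with $t_y:=-r_k^2$ for $r_{k+1}<|y|\le r_k$.
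\end{proof}

\section{The detachment set}\label{sec:detach}

\noindent In this section $f\ge0$ is Lipschitz and compactly supported, $u(t,x):=S_tf(x)$ and $m:=S^*f$. By the $L^\infty$ contraction, $m$ is Lipschitz. Let $E:=\{m>f\}$. By \eqref{eq:decay}, for $x\in E$ the function $u(\cdot,x)$ attains its maximum on a compact subset of $(0,\infty)$. We call the largest maximizer $T(x)$. This is an upper semicontinuous function on $E$. Since $u(T(x),\cdot)$ touches $m$ from below at $x$,
\begin{equation}\label{eq:envelope}
\nabla m(x)=\nabla u(T(x),x)\quad\text{a.e. in }E,\qquad\nabla m=\nabla f\quad\text{a.e. in }\rn\setminus E .
\end{equation}

\subsection{The intrinsic radius}
Fix $a>0$ so small that $c_0a^{2-p}\ge4$, $c_1a^{2-p}\ge1$ and $C_0a\le a_1$. Put $a_0:=2^{-n-\gamma-1}a$. For $x\in E$, let $\rho(x)$ be the largest $R\in2^\Z$ with
\[ \fint_{B(x,R)}(f-m(x))_+\,dy\ge a_0R^\gamma T(x)^{-1/(p-2)}, \]
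and set $\delta(x):=\rho(x)^\gamma T(x)^{-1/(p-2)}$.

Such radii exist. Otherwise $[(f-m(x))_+]_{x,r}\le\frac a2T(x)^{-1/(p-2)}$ for all $r>0$. Choose $r$, and then $k<m(x)$ close to $m(x)$, so that $f\le k$ in $B(x,r)$ and $[(f-k)_+]_{x,r}\le aT(x)^{-1/(p-2)}$. Lemma~\ref{lem:loc} gives $u(T(x),x)\le k$, which is absurd. There is a largest radius because $f$ is bounded. By maximality,
\begin{equation}\label{eq:sub}
[(f-m(x))_+]_{x,\rho(x)}\le aT(x)^{-1/(p-2)}.
\end{equation}

\subsection{Two decompositions of the variation}
Let $\psi_k$ be the normalized indicator function of $B_{2^k}$. The infinite convolution $\phi_k:=\psi_k*\psi_{k-1}*\cdots$ is a smooth probability density supported in $\overline{B_{2^{k+1}}}$, and it is a dilate of $\phi_0$. We put $f^{(k)}:=\phi_k*f$, so that $f^{(k)}=\psi_k*f^{(k-1)}$, and define
\[ \Delta_k:=\psi_k*|\nabla f^{(k-1)}|-|\nabla f^{(k)}|\ge0 . \]
This definition makes sense for all $f\in L^1_{loc}$. Next, let
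\[ d(z):=\dist\big(z,\{y:m(y)\le f(z)\}\big),\qquad\mu_k:=|\nabla f|\,1_{\{2^k\le d<2^{k+1}\}} . \]
The function $d$ is lower semicontinuous. The integrals of the $\Delta_k$ telescope and the sets in the definition of the $\mu_k$ are disjoint, so
\begin{equation}\label{eq:packing}
\sum_k\|\Delta_k\|_{L^1}=\|\nabla f\|_{L^1},\qquad\sum_k\|\mu_k\|_{L^1}\le\|\nabla f\|_{L^1}.
\end{equation}
The identity holds for every $f\in W^{1,1}$. Finally, we set
\[ \sigma_k:=\sum_{l\in\Z}2^{-|k-l|/2}(\Delta_l+\mu_l). \]

To bound $\mu_k$ from below, we use Poincar\'e's inequality for a truncation of $f$. If $Z$ is bounded, open and convex and $\alpha_1<\alpha_2$, then
\begin{equation}\label{eq:cross}
(\alpha_2-\alpha_1)\min\big(|Z\cap\{f\le\alpha_1\}|,|Z\cap\{f\ge\alpha_2\}|\big)\le C_Z\int_{Z\cap\{\alpha_1<f<\alpha_2\}}|\nabla f|\,dz,
\end{equation}
where $C_{sZ}=sC_Z$.

\subsection{A dichotomy}
The following proposition is the core of the paper.

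\begin{proposition}\label{prop:dichotomy}
There is $\eps=\eps(n,p)>0$ such that every $x\in E$ satisfies at least one of the following conditions.
\begin{enumerate}
\item[(a)] With $2^k=\rho(x)$, we have $\displaystyle\int_{B(x,2^k/\eps)}\sigma_k\,dz\ge\eps\,\delta(x)\,2^{k(n-1)}$.
\item[(b)] For some $l\in\Z$, we have $\displaystyle\int_{B(x,2^l/\eps)}\sigma_l\,dz\ge\eps\,|\nabla u(T(x),x)|\,2^{ln}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that for each $\eps=1/j$ there are a datum and a point violating both conditions. We rescale by \eqref{eq:scaling} with $t_0=0$, $\lambda=m(x)$, $\rho=\rho(x)$ and $T=T(x)$. This gives Lipschitz data $f_j\in X$, solutions $u_j$ and maximal functions $m_j=\sup_tu_j(t,\cdot)$ with
\begin{gather}
f_j(0)<0,\qquad m_j(0)=u_j(1,0)=0,\label{eq:N1}\\
\fint_{B_1}(f_j)_+\,dy\ge a_0,\qquad[(f_j)_+]_1\le a,\label{eq:N2}\\
\int_{B(0,j)}(\Delta^j_l+\mu^j_l)\,dz\le2^{|l|/2}/j\qquad(l\in\Z).\label{eq:N3}
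\end{gather}
Here $\Delta_l^j$, $\mu_l^j$ and $d_j$ are formed with $f_j$ and $m_j$. Condition (b) is invariant under the rescaling. We will show that it holds at the origin for large $j$, passing to subsequences without relabelling.

By Proposition~\ref{prop:DH} there is $\Lambda>0$ with
\begin{equation}\label{eq:Lambda}
u_j\le\Lambda\qquad\text{in }[\tfrac12,1]\times\overline{B_4},
\end{equation}
and $[u_j(t)_+]_1\le a_1$ for $0\le t\le1$. Lemma~\ref{lem:back}(ii), started at time $t$, now gives
\begin{equation}\label{eq:twosided}
[u_j(t)]_1\le C(1-t)^{-1/(p-2)}\qquad(0\le t<1).
\end{equation}

\medskip\noindent\emph{Step 1: The data converge to a monotone function of one variable.} Fix $R$, and let $j\ge R+2$ and $k\le0$. We have
\[ \int_{B_R}|\nabla f_j^{(k-1)}|\le\int_{B_{R+2^k}}\psi_k*|\nabla f_j^{(k-1)}|=\int_{B_{R+2^k}}\big(|\nabla f_j^{(k)}|+\Delta_k^j\big). \]
Iterating this and using \eqref{eq:twosided} at $t=0$ together with \eqref{eq:N3}, we obtain
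\[ \int_{B_R}|\nabla f_j^{(k-1)}|\le\int_{B_{R+2}}\Big(|\nabla f_j^{(0)}|+\sum_{l=k}^0\Delta^j_l\Big)\le C_R2^{-k/2}. \]
Since $\|f_j^{(k)}-f_j^{(k-1)}\|_{L^1(B_{R-1})}\le2^k\|\nabla f_j^{(k-1)}\|_{L^1(B_R)}$, it follows that
\[ \|f_j-f_j^{(k)}\|_{L^1(B_{R-1})}\le C_R2^{k/2}. \]
For fixed $k$, the functions $f_j^{(k)}$ are precompact in $L^1_{loc}$. Hence a subsequence of $f_j$ converges in $L^1_{loc}$ to some $g$.

By \eqref{eq:N3}, all the functions $\Delta_k$ formed with $g$ vanish. For $l<k$ and $\Psi:=\psi_k*\dots*\psi_{l+1}$, this gives
\[ |\Psi*\nabla g^{(l)}|=|\nabla g^{(k)}|=\Psi*|\nabla g^{(l)}|. \]
As $\Psi>0$ in $B_{2^k}$, equality at the origin means that $\nabla g^{(l)}$ is a non-negative multiple of one unit vector in that ball. Letting $k\to\infty$ extends this to $\rn$. The unit vector $e$ can be chosen independently of $l$, since $\nabla g^{(l+1)}$ is an average of $\nabla g^{(l)}$. Letting $l\to-\infty$, we conclude that $g(y)=U_0(y\cdot e)$ with $U_0$ non-decreasing.

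By \eqref{eq:twosided}, Lemma~\ref{lem:limit} applies with $T=1$. Let $U(t,y\cdot e)$ be the limit of $u_j$. Then $U(t,0)\le0$ by \eqref{eq:N1}.

\medskip\noindent\emph{Step 2: The limit does not rise above its datum at positive levels.} We claim that
\begin{equation}\label{eq:nocover}
U(t,s)\le\max(U_0(s),0)
\end{equation}
for all $t\in(0,1)$ and all points $s$ of continuity of $U_0$. Suppose this fails at $(t_0,s_0)$. Choose $\alpha_1,\alpha_2$ and $\nu>0$ with
\[ \max(U_0(s_0),0)<\alpha_1<\alpha_2<U(t_0,s_0-2\nu). \]
Since $U\le\sup U_0$, there is $s_1>s_0$ with $U_0(s_1)>\alpha_2$. Let
\[ Z:=\{y:s_0-\nu<y\cdot e<s_1+1,\ |y-(y\cdot e)e|<1\}. \]
Both $\{g<\alpha_1\}$ and $\{g>\alpha_2\}$ meet $Z$ in sets of positive measure. By \eqref{eq:cross}, the integral of $|\nabla f_j|$ over $Z_j:=Z\cap\{\alpha_1<f_j<\alpha_2\}$ is bounded below for large $j$. For large $j$ we also have $m_j\ge u_j(t_0,\cdot)>\alpha_2$ in $Z+B_\nu$, whereas $m_j(0)=0$. Thus $\nu\le d_j(z)\le|z|$ for $z\in Z_j$. So $|\nabla f_j|1_{Z_j}$ is bounded by the sum of the $\mu_l^j$ over a fixed finite set of indices $l$. This contradicts \eqref{eq:N3}.

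\medskip\noindent\emph{Step 3: The slope at the origin has a finite limit.} We use the barriers
\begin{equation}\label{eq:barrier}
\ell+b\,y\cdot e+N|y|^2+N'(t-t_0),\qquad N':=2(n+p)N(b+2N)^{p-2},
\end{equation}
which are supersolutions in $\re\times B_1$ for $\ell\in\re$, $b\ge0$ and $N>0$. They first give
\begin{equation}\label{eq:liminf}
\liminf_{t\to1}U(t,s)\ge0\qquad(0<s\le1).
\end{equation}
Indeed, suppose $U(t_0,s)<-\nu<0$ with $t_0\ge\frac12$. Then $u_j(t_0,\cdot)\le-\nu$ in $\overline{B_s}$ for large $j$. We compare $u_j$ in $[t_0,1]\times\overline{B_s}$ with \eqref{eq:barrier} for $\ell=-\nu$, $b=0$ and $N=(\Lambda+\nu)/s^2$. This yields $0=u_j(1,0)\le-\nu+N'(1-t_0)$, so $t_0$ is bounded away from $1$.

The function $h:=U_s\ge0$ is continuous and $\dot U=(h^{p-1})_s$. Hence Proposition~\ref{prop:AB} applies to $h$. The function $P:=h^{p-2}$ is semiconvex in $s$, and therefore locally Lipschitz in $s$, locally uniformly in $t$. We obtain
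\begin{equation}\label{eq:Ut}
\dot U=\frac{p-1}{p-2}\,hP_s\qquad\text{a.e.}
\end{equation}
By \eqref{eq:Lambda} and \eqref{eq:liminf}, there is $t_1\in[\frac12,1)$ with $U(t,3)-U(t,1)\le\Lambda+1$ for $t_1<t<1$. For these $t$ there is $s_t\in[2,3]$ with $P(t,s_t)\le C$. The derivative of the convex function $P+Cs^2$ at $s\in[-1,1]$ is at most its difference quotient between $s$ and $s_t$. Therefore
\begin{equation}\label{eq:Ps}
P_s\le C-P/4\qquad\text{a.e. in }(t_1,1)\times(-1,1).
\end{equation}
By \eqref{eq:Ut}, it follows that $\dot U\le C$ there. Together with \eqref{eq:liminf}, this gives $U(t,s)\ge-C(1-t)$ for $0<s<1$. Letting $s\to0$, we find
\begin{equation}\label{eq:axis}
-C(1-t)\le U(t,0)\le0\qquad(t_1<t<1).
\end{equation}
Since $t^{1/p}h(t,0)$ is non-decreasing, $h_*:=\lim_{t\to1}h(t,0)$ exists in $[0,\infty]$. Suppose $h_*=\infty$. Then \eqref{eq:Ut} and \eqref{eq:Ps} give $\dot U\le-1$ in a neighbourhood of $(t_2,1)\times\{0\}$ for some $t_2<1$. So $U(\cdot,0)$ is strictly decreasing on $(t_2,1)$, which is incompatible with \eqref{eq:axis}. Thus $h_*<\infty$.

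\medskip\noindent\emph{Step 4: The limit of the slope is positive.} Suppose $h_*=0$. Then $h(t,0)=0$ for all $t\in(0,1)$ by monotonicity. By \eqref{eq:Ut}, $U(\cdot,0)$ is constant, and it vanishes by \eqref{eq:axis}. Hence $U\ge0$ and $U_0\ge0$ for $s>0$, and \eqref{eq:nocover} gives $U(t,\cdot)\le U_0$ almost everywhere there. Integrating $\dot U=(h^{p-1})_s$, we get for $s>0$ and $0<\tau<t<1$
\[ \int_\tau^th(t',s)^{p-1}\,dt'=\int_0^s\big(U(t,s')-U(\tau,s')\big)\,ds' . \]
As $\tau\to0$, the right-hand side has a non-positive limit. So $h=0$ and $U=0$ for $s>0$, and consequently $g\le0$. This contradicts \eqref{eq:N2}.

\medskip\noindent\emph{Step 5: The maximal functions grow in a cone.} From now on $0<h_*<\infty$, and constants in this step may depend on $h_*$. For $t$ close to $1$ we have $h_*/2\le h(t,0)\le2h_*$. By \eqref{eq:Ps},
\[ h(t,s)\le h(t,0)+Cs\quad(0\le s\le1),\qquad h(t,s)\ge h(t,0)-C|s|\quad(-1\le s\le0). \]
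Since $U(t,0)\le0$, there is $N\ge\Lambda+2h_*$, independent of $t$, such that
\[ U(t,s)\le h(t,0)s+Ns^2\qquad(|s|\le1). \]
Let $\tau>0$ be small, and put $t_0:=1-\tau$, $b:=h(t_0,0)$ and $r:=(\tau b^{p-2})^{1/2}$. For large $j$, the barrier \eqref{eq:barrier} with $\ell=\tau$ lies above $u_j$ on the parabolic boundary of $[t_0,1]\times\overline{B_1}$. Therefore $u_j\le b\,y\cdot e+C\tau$ in $[t_0,1]\times\overline{B_r}$, which means that
\[ (br)^{-1}u_j(1+\tau t,ry)\le y\cdot e+C\sqrt\tau\qquad\text{in }Q_1 . \]
The left-hand side is a solution, and it satisfies \eqref{eq:max} by \eqref{eq:N1}. We fix $\tau$ with $C\sqrt\tau\le\eta$ and apply Proposition~\ref{prop:cone}. For large $j$ we obtain $|\nabla u_j(1,0)|\le2b$ and
\begin{equation}\label{eq:cone}
m_j(y)\ge u_j(t'_y,y)\ge b\Big(y\cdot e-\frac{|y|}{10}\Big)\qquad(0<|y|\le r/L),
\end{equation}
where $t'_y\in(0,1)$ is independent of $j$. By \eqref{eq:nocover}, $g_+$ satisfies the same lower bound almost everywhere in $B_{r/L}$.

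\medskip\noindent\emph{Step 6: The data cross the cone.} For $0<s\le s_*:=r/(2L)$, the right-hand side of \eqref{eq:cone} exceeds $bs/3$ in $B(se,s/2)$. Let $B^s:=B(se,s/4)$, and call $s$ \emph{full} if $f_j>bs/8$ on at least half of $B^s$. For large $j$, the scale $s_*$ is full, because $f_j\to g$ in $L^1_{loc}$. Small scales are not full, because $f_j(0)<0$. So there is a full scale $s\le s_*$, depending on $j$, such that $s/2$ is not full.

Let $Z$ be the convex hull of $B^s\cup B^{s/2}$, which is the union of the balls $B^{s'}$ with $s/2\le s'\le s$. Put $Z_j:=Z\cap\{bs/16<f_j<bs/8\}$. By \eqref{eq:cross},
\[ \int_{Z_j}|\nabla f_j|\,dz\ge c\,bs^n\ge\frac c2\,|\nabla u_j(1,0)|\,s^n, \]
where $c$ depends only on $n$. By \eqref{eq:cone}, we have $m_j>bs/6$ in $Z+B_{s/8}$, whereas $m_j(0)=0$. Hence $s/8\le d_j(z)\le|z|<2s$ for $z\in Z_j$. So $|\nabla f_j|1_{Z_j}$ is bounded by the sum of the $\mu^j_l$ with $s/16<2^l<2s$, and $Z_j\subset B_{2s}$. This proves (b) at the origin with a constant depending only on $n$, which is a contradiction for large $j$.
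\end{proof}

\section{Variation of the maximal function}\label{sec:variation}

\noindent We keep the notation of Section~\ref{sec:detach}. With $\eps$ from Proposition~\ref{prop:dichotomy} and $N:=\sqrt n+1/\eps$, we define
\begin{equation}\label{eq:G}
G(y):=\sum_{k\in\Z}2^{-kn}\int_{B(y,N2^k)}\sigma_k\,dz=\sum_{l\in\Z}\chi_l*(\Delta_l+\mu_l)(y).
\end{equation}
Here $\chi_l:=2^{-ln}\chi(2^{-l}\cdot)$, and $\chi:=\sum_{i\in\Z}2^{-|i|/2-in}1_{B(0,N2^i)}$ is radially decreasing and integrable. By \eqref{eq:packing},
\begin{equation}\label{eq:GL1}
\|G\|_{L^1}\le C\|\nabla f\|_{L^1}.
\end{equation}

\begin{proposition}\label{prop:main}
Let $f\ge0$ be Lipschitz and compactly supported. For every measurable $F\subset\rn$ and every $\Lambda\ge1$,
\[ \int_F|\nabla S^*f|\,dx\le\int_F|\nabla f|\,dx+C\Lambda\int_FG\,dx+C\Lambda^{1-p}\|\nabla f\|_{L^1}. \]
In particular, $\|\nabla S^*f\|_{L^1}\le C\|\nabla f\|_{L^1}$.
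\end{proposition}

\begin{proof}
By \eqref{eq:envelope}, we have $\nabla m=\nabla f$ almost everywhere outside $E$, and $|\nabla m|\le G/\eps$ at almost every point of $E$ that satisfies (b). It remains to treat the points that satisfy (a). Let $Q$ be a dyadic cube of side length $\rho=2^k$, and let $T=2^i$. Let $E_{Q,i}$ be the Borel set of points $x\in E\cap Q$ that satisfy (a), $\rho(x)=\rho$ and $T\le T(x)<2T$. Put
\[ \delta:=\rho^\gamma T^{-1/(p-2)},\qquad\beta_{Q,i}:=\delta/\rho . \]
We consider only those pairs $(Q,i)$ for which $E_{Q,i}$ is not empty.

\medskip\noindent\emph{Step 1: An estimate on one cube.} We claim that
\begin{equation}\label{eq:cacc}
\int_{E_{Q,i}}|\nabla m|^p\,dx\le C\beta_{Q,i}^p|Q| .
\end{equation}
For $x\in E_{Q,i}$, Proposition~\ref{prop:DH} and \eqref{eq:sub} give $u\le m(x)+C\delta$ in $[T/4,3T]\times2Q$. The same bound therefore holds with $\lambda:=\inf_{E_{Q,i}}m$ in place of $m(x)$. Define
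\[ w(t,y):=\sup_{0\le\tau\le2T}\big(u(t+\tau,y)-\lambda+\delta\big)_+,\qquad(t,y)\in[T/4,T]\times2Q . \]
Then $0\le w\le C\delta$. If the supremum is restricted to finitely many $\tau$, we get a subsolution by Proposition~\ref{prop:local}(iii), and these subsolutions approximate $w$ uniformly. The Caccioppoli inequality and weak lower semicontinuity yield
\[ \int_{T/2}^T\int_Q|\nabla w|^p\,dy\,dt\le C\big(\delta^2\rho^n+T\delta^p\rho^{n-p}\big)=CT\beta_{Q,i}^p|Q| . \]
For $x\in E_{Q,i}$ and $T/2\le t\le T$ we have $T(x)\in[t,t+2T]$, so $w(t,x)=m(x)-\lambda+\delta$. Thus $\nabla w(t,\cdot)=\nabla m$ almost everywhere in $E_{Q,i}$, and \eqref{eq:cacc} follows.

\medskip\noindent\emph{Step 2: Summation.} By (a), we have $\beta_{Q,i}\le C2^{-kn}\int_{B(y,N2^k)}\sigma_k\,dz$ for all $y\in Q$. For fixed $Q$, the numbers $\beta_{Q,i}$ belong to a geometric sequence, so their sum obeys the same bound. Consequently,
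\[ \sum_{Q,i}\beta_{Q,i}1_Q\le CG . \]
The inequality $s\le\Lambda\beta+(\Lambda\beta)^{1-p}s^p$ and \eqref{eq:cacc} give
\[ \int_{F\cap E_{Q,i}}|\nabla m|\,dx\le\Lambda\beta_{Q,i}|F\cap Q|+C\Lambda^{1-p}\beta_{Q,i}|Q| . \]
We sum over $(Q,i)$ and use \eqref{eq:GL1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Let $\tau>0$ and $g:=S_\tau f$. By \eqref{eq:decay} and Proposition~\ref{prop:local}, $g$ is Lipschitz. It is also integrable, so it tends to $0$ at infinity. Applying \eqref{eq:contraction} to translates of $f$ gives $\|\nabla g\|_{L^1}\le n|Df|(\rn)$. Proposition~\ref{prop:main} applies to $g_j:=(g-1/j)_+$, and $S^*g_j\to S^*g$ uniformly by the $L^\infty$ contraction. Hence
\[ |DS^*S_\tau f|(\rn)\le C|Df|(\rn). \]
As $\tau$ decreases to $0$, the functions $S^*S_\tau f=\sup_{t>\tau}S_tf$ increase to $S^*f$, which is finite almost everywhere by \eqref{eq:decay}. By Poincar\'e's inequality, they are therefore bounded in $L^1_{loc}$, and they converge in $L^1_{loc}$. Lower semicontinuity of the variation completes the proof.
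\end{proof}

\section{Continuity at the endpoint}\label{sec:continuity}

\noindent The local form of Proposition~\ref{prop:main} also prevents the gradients from concentrating along a convergent sequence of data.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Suppose first that the $f_j\ge0$ are Lipschitz and compactly supported, and that $f_j\to f$ in $W^{1,1}$. Write $u_j(t):=S_tf_j$, $u(t):=S_tf$, $m_j:=S^*f_j$ and $m:=S^*f$. We show that $m\in W^{1,1}_{loc}$ and $\nabla m_j\to\nabla m$ in $L^1$. It suffices to do so along a subsequence of any given subsequence.

\medskip\noindent\emph{Step 1: The gradients $\nabla m_j$ are uniformly integrable and tight.} By Proposition~\ref{prop:main}, with $\Lambda$ large, it is enough to prove this for the functions $G_j$ from \eqref{eq:G}. For each $l$ we have $\Delta^j_l\to\Delta_l$ in $L^1$, and $\sum_l\|\Delta_l^j\|_{L^1}\to\sum_l\|\Delta_l\|_{L^1}$ by \eqref{eq:packing}. Scheff\'e's lemma shows that $\sum_l\chi_l*\Delta_l^j$ converges in $L^1$.

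Next, $\mu_l^j=|\nabla f_j|1_{A_l^j}$, where the sets $A_l^j$ are disjoint for fixed $j$. The maps $\varphi\mapsto\sum_l\chi_l*(\varphi1_{A_l^j})$ are uniformly bounded on $L^1$. They are uniformly bounded on $L^2$ by duality, since $\sup_l|\chi_l*\varphi|\le CM\varphi$. Approximating $|\nabla f|$ in $L^1$ by functions in $L^1\cap L^2$, we see that the functions $\sum_l\chi_l*\mu_l^j$ are uniformly integrable.

For tightness, note that $d_j(z)\ge2^{l_0}$ implies $m_j>f_j(z)$ in $B(z,2^{l_0})$. By \eqref{eq:decay} and the weak type bound for $M$, this forces $f_j(z)\le C'2^{-l_0n}$, where $C':=C\sup_j\|f_j\|_{L^1}+1$. Therefore
\[ \limsup_{j\to\infty}\sum_{l\ge l_0}\|\mu_l^j\|_{L^1}\le\int_{\{f\le2C'2^{-l_0n}\}}|\nabla f|\,dz, \]
and the right-hand side tends to $0$ as $l_0\to\infty$. For fixed $l_0$, the integral of $\sum_{l<l_0}\chi_l*\mu_l^j$ outside $B_{2R}$ is at most
\[ \|\chi\|_{L^1}\int_{|z|>R}|\nabla f_j|\,dz+\|\nabla f_j\|_{L^1}\int_{|y|>2^{-l_0}R}\chi\,dy, \]
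which is uniformly small for large $R$.

\medskip\noindent\emph{Step 2: Convergence along vertical lines.} Along a subsequence, almost every $x$ has the following properties. It is a Lebesgue point of $f$ and $\nabla f$, we have $M|\nabla f|(x)<\infty$, and
\[ f_j(x)\to f(x),\qquad\nabla f_j(x)\to\nabla f(x),\qquad M|\nabla(f_j-f)|(x)\to0 . \]
Fix such a point. We give $(u_j,\nabla u_j)(t,x)$ the value $(f_j,\nabla f_j)(x)$ at $t=0$ and the value $0$ at $t=\infty$, and likewise for $u$. We claim that
\begin{equation}\label{eq:vertical}
(u_j,\nabla u_j)(t_j,x)\to(u,\nabla u)(t,x)\qquad\text{whenever }t_j\to t\text{ in }[0,\infty].
\end{equation}
For $t>0$ this follows from \eqref{eq:contraction}, \eqref{eq:decay} and Proposition~\ref{prop:local}. Let $0<t_j\to0$. Lemma~\ref{lem:pointwise} gives $u_j(t_j,x)\to f(x)$. For the gradients, consider the solutions
\[ v_j(t,y):=t_j^{-1/2}\big(u_j(t_jt,x+t_j^{1/2}y)-f_j(x)\big). \]
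By \eqref{eq:poincare}, their data satisfy $\fint_{B_R}|v_j(0,y)|\,dy\le C_xR$ for all $R$, and converge in $L^1_{loc}$ to $\nabla f(x)\cdot y$. Proposition~\ref{prop:DH}, with $r$ large, shows that Lemma~\ref{lem:limit} applies with $T=2$. Thus $\nabla u_j(t_j,x)=\nabla v_j(1,0)\to\nabla f(x)$, and \eqref{eq:vertical} is proved.

\medskip\noindent\emph{Step 3: Conclusion.} By Lemma~\ref{lem:pointwise} and \eqref{eq:decay}, $u(\cdot,x)$ is continuous on $[0,\infty]$ for almost every $x$. So \eqref{eq:vertical} gives $m_j\to m$ almost everywhere. With Step~1, Poincar\'e's inequality and weak compactness in $L^1$, it follows that $m\in W^{1,1}_{loc}$.

For almost every $x$, \eqref{eq:envelope} gives $\nabla m_j(x)=\nabla u_j(t_j,x)$, where $t_j\in[0,\infty)$ maximizes $u_j(\cdot,x)$. By \eqref{eq:vertical}, every accumulation point $t$ of the $t_j$ maximizes $u(\cdot,x)$ on $[0,\infty]$. Moreover, for almost every $x$ we have $\nabla m(x)=\nabla u(t,x)$ for every such maximizer. Indeed, if $0<t<\infty$, then $u(t,\cdot)$ touches $m$ from below at $x$, and $m$ is approximately differentiable almost everywhere. If $t=0$ or $t=\infty$, then $x$ belongs to $\{m=f\}$ or $\{m=0\}$, where $\nabla m$ agrees almost everywhere with $\nabla f$ or $0$, respectively. Thus $\nabla m_j\to\nabla m$ almost everywhere, and in $L^1$ by Vitali's theorem.

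Every non-negative $f\in W^{1,1}$ can be approximated in this way. Hence $S^*f$ is weakly differentiable, and the gradient bound follows from Proposition~\ref{prop:main}. Finally, let $f_j\to f$ be an arbitrary sequence as in the theorem. By what we have shown, there are compactly supported Lipschitz functions $\tilde f_j\ge0$ with
\[ \|\tilde f_j-f_j\|_{W^{1,1}}+\|\nabla S^*\tilde f_j-\nabla S^*f_j\|_{L^1}\le1/j . \]
Since $\nabla S^*\tilde f_j\to\nabla S^*f$ in $L^1$, the same holds for $\nabla S^*f_j$.
\end{proof}

\end{document}
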